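\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sw}{\mathcal S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\X}{\mathcal X}

\begin{document}
\title{Identification of Linear Operators\\ Beyond the Area Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heckel and B\"olcskei showed that linear operators whose spreading function occupies unknown grid cells of total area at most $\Delta$ can be identified from one input-output pair, with Lipschitz stability, exactly when $\Delta\le 1/2$. We determine what happens for all larger $\Delta$. One explicit Schwartz probing signal identifies every operator with compactly supported spreading function, whatever the area, shape, and location of the support. For spreading functions of Sobolev smoothness $r$, noise of size $\varepsilon$ causes an error $O((\log 1/\varepsilon)^{-r})$, and for every $\Delta>1/2$ no probing signal achieves a better order. For unbounded supports, we prove that a class defined by a delay profile and a Doppler profile is identifiable if and only if the two profiles obey an uncertainty principle. In particular, a convex support region with interior points is identifiable if and only if it contains no line.
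\end{abstract}

\section{Introduction}
A time-varying channel or a radar scene is measured by sending a known signal and recording the response. The standard model is
\begin{equation}
(Hx)(t)=\iint s_H(\tau,\nu)\,x(t-\tau)\,e^{j2\pi\nu t}\,d\nu\,d\tau ,
\label{eq:io}
\end{equation}
where $s_H$ is the spreading function of the operator $H$. Kailath \cite{kailath} and Bello \cite{bello} found that area one is critical when the support of $s_H$ is known, and rigorous versions appear in \cite{kp,pw06}. When the support is an unknown union of grid cells, Heckel and B\"olcskei \cite{hb11,hb13} proved that the critical area is $1/2$.

These theorems are often paraphrased by saying that an operator with larger support area cannot be determined from a single response. What the proofs in \cite{kp,pw06,hb11,hb13} exclude, however, is only a Lipschitz continuous inverse. They leave open whether an inverse exists above the threshold, and how continuous it can be.

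\paragraph*{Contributions}
We settle both questions. We construct a Schwartz function that identifies all operators with compactly supported spreading function, with no grid and no restriction on the area. We give a linear recovery algorithm whose error is logarithmic in the noise level. We prove that this order is optimal, among all tempered distributions as probing signals, as soon as $\Delta>1/2$. The main theorem of \cite{hb11} thus extends to every $\Delta$: at $1/2$ the best possible stability changes from Lipschitz to logarithmic, but identifiability persists.

We then ask whether compact support can be dropped. For classes given by delay and Doppler profiles we find a necessary and sufficient condition. We also show that finite area alone does not suffice for any probing signal of finite energy.

\paragraph*{Relation to previous work}
Pfander and Walnut \cite{pw16} extended identification with unknown support to more general regions of area below $1/2$. Almost all operators on a grid can be identified below area one \cite{hb11,hb13}. Density conditions for discrete spreading functions are given in \cite{vab}. For random targets of large area, the scattering function can be recovered from the statistics of the response \cite{opz}, whereas we recover the operator itself.

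Several ingredients of our proofs have a history. Chirps of different rates were proposed for delay-Doppler tomography in \cite{bernfeld,feig}; here they form a single signal and have to be separated at the output. Logarithmic stability under a smoothness bound is typical of analytic continuation \cite{john}. Our lower bound is a quantitative form of Kailath's count of degrees of freedom, in the spirit of \cite{mandache}. Identity \eqref{eq:cross} below resembles the cross-relation of blind channel identification \cite{xu}.

\paragraph*{Notation}
We write $e(u)=e^{j2\pi u}$ and $\hat v(f)=\int v(t)e(-ft)\,dt$. The Schwartz space is $\Sw$, and $\|\cdot\|$ is the $L^2$ norm. The time-frequency shift by $z=(\tau,\nu)$ is $(\pi(z)x)(t)=e(\nu t)x(t-\tau)$, and $M_\nu=\pi(0,\nu)$. Positive constants $c,C$ may change from line to line.

\section{Problem Formulation}
Let $\Hc$ be the space of operators \eqref{eq:io} with $s_H\in L^2(\R^2)$, normed by $\|H\|=\|s_H\|$. These are the Hilbert--Schmidt operators. For $S\subseteq\R^2$, let $\Hc_S$ consist of those $H$ for which $s_H$ vanishes outside $S$. The impulse response and the symbol of $H$ are
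\begin{align*}
h(t,\tau)&=\int s_H(\tau,\nu)e(\nu t)\,d\nu,\\
\sigma_H(t,f)&=\int h(t,\tau)e(-f\tau)\,d\tau .
\end{align*}
For $r>0$, the Sobolev norm of $s_H$ of order $r$ is given by
\[
\|H\|_r^2=\iint(1+t^2+f^2)^r|\sigma_H(t,f)|^2\,dt\,df .
\]
A probing signal is a tempered distribution $x$. The response $Hx$ lies in $L^2$ if $x\in L^2$, and it lies in $\Sw$ for every $x$ if $s_H$ is a Schwartz function.

\subsubsection*{The classes of \cite{hb11}}
Fix $T>0$ and an integer $L\ge2$. Divide $[0,TL)\times[0,1/T)$ into $L^2$ cells of size $T\times 1/(TL)$. Each cell has area $1/L$, so we take $\Delta\in\{1/L,2/L,\dots,L\}$. The class $\X(\Delta)$ is the union of the spaces $\Hc_S$ over all unions $S$ of at most $\Delta L$ cells.

\subsection{Identifiability}
Following \cite{hb11}, we say that $x$ \emph{identifies} a class $\mathcal Q$ if $H\mapsto Hx$ is injective on $\mathcal Q$. It \emph{stably identifies} $\mathcal Q$ if there are $0<\alpha\le\beta<\infty$ with
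\begin{equation}
\alpha\|H_1-H_2\|\le\|H_1x-H_2x\|\le\beta\|H_1-H_2\|
\label{eq:stable}
\end{equation}
for all $H_1,H_2\in\mathcal Q$. The following quantity measures the behavior between these two notions.

\begin{definition}
Given $r>0$, the \emph{modulus of stability} $\omega_x(\varepsilon,\Delta)$ is the supremum of $\|H_1-H_2\|$ over all $H_1,H_2\in\X(\Delta)$ with $\|H_1\|_r,\|H_2\|_r\le1$ and $\|H_1x-H_2x\|\le\varepsilon$.
\end{definition}

Some smoothness bound is needed here. With $r=0$ and $\Delta>1/2$, the modulus does not tend to zero for any $x$, by Lemma~\ref{le:lower} below.

\section{Main Results}
Our starting point is the main theorem of \cite{hb11}.

\begin{theorem}[\cite{hb11,hb13}]
\label{th:hb}
$\X(\Delta)$ is stably identifiable if and only if $\Delta\le1/2$.
\end{theorem}

Its sufficiency part uses a periodically weighted Dirac train whose weights generate a full spark Gabor matrix. Such weights exist for every $L$ \cite{lpw,mal}. Hence $\omega_x(\varepsilon,\Delta)=O(\varepsilon)$ is achievable for $\Delta\le1/2$. We determine the optimal order on the whole remaining range. The signal $x_\star\in\Sw$ below is defined in \eqref{eq:probe} and depends on no parameter of the problem.

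\begin{theorem}
\label{th:rate}
Let $\Delta>1/2$ and $r>0$. There are $c,C>0$ such that, for every probing signal $x$ and all sufficiently small $\varepsilon$ (depending on $x$),
\begin{align}
\omega_x(\varepsilon,\Delta)&\ge c\,(\log1/\varepsilon)^{-r},\label{eq:low}\\
\omega_{x_\star}(\varepsilon,\Delta)&\le C\,(\log1/\varepsilon)^{-r}.\label{eq:up}
\end{align}
\end{theorem}

The bound \eqref{eq:low} strengthens the necessity part of Theorem~\ref{th:hb}: even H\"older stability on smooth operators fails. The bound \eqref{eq:up} is a special case of a result that involves neither a grid nor an area.

\begin{theorem}
\label{th:univ}
The signal $x_\star$ identifies the class of all operators whose spreading function is a compactly supported function or distribution. Moreover, for all $\rho\ge1$ and $r>0$ there is a $C$ such that
\begin{equation}
\|H\|\le C\big(e^{CR}\|Hx_\star\|+R^{-r}\|H\|_r\big)
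\label{eq:interp}
\end{equation}
for all $R\ge1$ and all $H\in\Hc_{[-\rho,\rho]^2}$.
\end{theorem}

We turn to unbounded supports. Let $p,q:\R\to[0,1]$ be arbitrary functions, the delay and Doppler profiles. To allow for bounded displacements, put $p_n(t)=\sup_{|u|<n}p(t+u)$, and define $q_n$ likewise. Let $\Hc(p,q)$ be the linear space of all $H$ with
\[
s_H(\tau,\nu)=p_n(\tau)q_n(\nu)g(\tau,\nu)
\]
for some $n\in\mathbb N$ and $g\in L^2(\R^2)$. Call $(p,q)$ a \emph{uniqueness pair} if, for every $n$, the conditions $v\in p_nL^2$ and $\hat v\in q_nL^2$ force $v=0$.

\begin{theorem}
\label{th:up}
$\Hc(p,q)$ is identifiable if and only if $(p,q)$ is a uniqueness pair. In that case it is identified by every signal in a dense $G_\delta$ subset of $\Sw$.
\end{theorem}

\begin{corollary}
\label{co}
(a) For $p(\tau)=e^{-\pi a\tau^2}$ and $q(\nu)=e^{-\pi b\nu^2}$ with $a,b>0$, the class $\Hc(p,q)$ is identifiable if and only if $ab>1$.

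(b) For a convex set $S$ with interior points, $\Hc_S$ is identifiable if and only if $S$ contains no line. One Schwartz function identifies each of these spaces.
\end{corollary}

For instance, a quadrant is identifiable. It contains the region $\{\nu\ge0,\ 0\le\tau\le e^{-\nu}\}$, which \cite{hb13} gives as an example of an open case. The question there concerns stable identification, and Corollary~\ref{co} asserts uniqueness only.

Finally, two natural strengthenings of Theorem~\ref{th:univ} are false. Compact support cannot be replaced by finite area, and $x_\star$ cannot be replaced by a signal that also achieves \eqref{eq:stable} below the threshold.

\begin{theorem}
\label{th:limits}
(a) For every $x\in L^2$ and $\Delta>0$ there is a nonzero $H\in\Hc$ such that $Hx=0$ and $\{s_H\ne0\}$ has measure at most $\Delta$.

(b) If $x$ stably identifies $\Hc_S$ for some nonempty open set $S$, then $Hx=0$ for some nonzero $H\in\Hc$ with compactly supported spreading function.
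\end{theorem}

The proof is in the appendix. We do not know whether a signal covered by neither (a) nor (b) can identify all operators of finite support area.

\section{The Lower Bound in Theorem \ref{th:rate}}
We show that every probing signal is almost annihilated by an operator of controlled smoothness.

\begin{lemma}
\label{le:lower}
Let $S$ be open with area greater than one, and let $r>0$. There is a $c>0$ with the following property. For every probing signal $x$ and all sufficiently large $R$, there is an $H$ with $s_H\in C_c^\infty(S)$ and
\[
\|H\|=1,\qquad \|H\|_r\le R^r/c,\qquad \|Hx\|\le e^{-cR}.
\]
The bound on $\|H\|_r$ also holds for the restriction of $s_H$ to any union of connected components of $S$.
\end{lemma}

\begin{IEEEproof}
Choose $m$ disjoint squares $(\tau_i,\nu_i)+[0,d]^2$ in $S$ with $md^2>1$. Choose $\gamma\in(0,1)$ so small that $md^2>(1+\gamma)^2$ and that the squares $(\tau_i,\nu_i)+[-\gamma,d+\gamma]^2$ are still disjoint and contained in $S$.

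We use Ehrenpreis cutoffs. Convolve the indicator of $[-\gamma/2,d+\gamma/2]$ with $n$ copies of a standard mollifier rescaled to $[-\gamma/(2n),\gamma/(2n)]$. The result $w$ is smooth, equals one on $[0,d]$, and vanishes outside $[-\gamma,d+\gamma]$. It satisfies $|w^{(l)}|\le(Dn)^l$ for $0\le l\le n$, where $D$ depends only on $\gamma$. Integration by parts gives
\begin{equation}
|\hat w(\zeta)|\le C(Dn/|\zeta|)^n,\qquad|\operatorname{Im}\zeta|\le1 .
\label{eq:what}
\end{equation}
Take $n=\lfloor\gamma R/(12D)\rfloor$. Consider the spreading functions $v(\tau)u(\nu)$, where
\[
v(\tau)=w(\tau-\tau_i)e(k\tau/d),\quad u(\nu)=w(\nu-\nu_i)e(k'\nu/d),
\]
$1\le i\le m$, and $k,k'$ are integers of modulus at most $dR/2$. There are at least $m(dR-1)^2$ of them.

Let $s_H$ be a linear combination of these functions whose coefficient vector has Euclidean norm one. Orthogonality on the inner squares gives $\|H\|\ge d$. The Leibniz rule and Parseval's identity give $\|H\|_l\le CR^l$ for each fixed integer $l\ge0$. H\"older's inequality then gives $\|H\|_r\le CR^r$. These bounds do not involve $x$, and the upper bounds hold for each square separately.

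Put $W=(1+\gamma)R$. We next bound the response and its Fourier transform outside $[-W/2,W/2]$, now allowing $C$ to depend on $x$. The response to $x$ of the operator with spreading function $v(\tau)u(\nu)$ satisfies
\[
y(t)=\hat u(-t)(v*x)(t),\qquad \hat y=u*(\hat v\hat x).
\]
Let $|t|\ge W/2$, and let $\zeta$ lie within a fixed distance of $\pm t$, with $|\operatorname{Im}\zeta|\le1$. For large $R$, both $|\zeta-k/d|$ and $|\zeta-k'/d|$ are at least $\gamma|t|/3$. By \eqref{eq:what},
\[
|\hat u(\zeta)|+|\hat v(\zeta)|\le C\big(R/(4|t|)\big)^n .
\]
By Cauchy's estimates, each fixed derivative of $\hat v$ obeys such a bound at real $\zeta$. Each fixed derivative of $u$ and $v$ is bounded by a constant times a power of $R\le2|t|$. Since $x$ and $\hat x$ are tempered, there is an exponent $P$, depending only on $x$, with
\[
|y(t)|+|\hat y(t)|\le C|t|^P\big(R/(4|t|)\big)^n\le CR^{P+2}2^{-n}t^{-2}.
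\]
The coefficients of $H$ have $\ell^1$ norm at most $CR$. Thus $y=Hx$ satisfies
\begin{equation}
|y(t)|+|\hat y(t)|\le\eta\,t^{-2},\qquad |t|\ge W/2,
\label{eq:tails}
\end{equation}
with $\eta=CR^{P+3}2^{-n}$.

For large $R$ we have $m(dR-1)^2>W^2+1$. We can therefore choose the coefficients so that $y(l/W)=0$ for all integers $|l|\le W^2/2$. For $|f|\le W/2$, Poisson summation and \eqref{eq:tails} give
\[
|\hat y(f)|\le\sum_{l\ne0}|\hat y(f+lW)|+\frac1W\!\sum_{|l|>W^2/2}\!|y(l/W)|\le C\eta .
\]
Together with \eqref{eq:tails}, this yields $\|y\|\le C\eta\sqrt W$. For any fixed $c<\gamma\log2/(12D)$ and large $R$, the last bound is at most $de^{-cR}$. Normalizing $H$ finishes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{eq:low}]
Since $\Delta L$ is an integer greater than $L/2$, we have $2\Delta L\ge L+1$. Apply Lemma~\ref{le:lower} to the union of the interiors of $L+1$ cells, with $R=c^{-1}\log(1/\varepsilon)$. Split these cells into two groups of at most $\Delta L$ cells each. This writes $cR^{-r}H=H_1-H_2$ with $H_1,H_2\in\X(\Delta)$ and $\|H_1\|_r,\|H_2\|_r\le1$. For small $\varepsilon$ we have $\|H_1x-H_2x\|\le\varepsilon$, while $\|H_1-H_2\|=cR^{-r}$.
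\end{IEEEproof}

\section{The Probing Signal for Theorem \ref{th:univ}}
\label{sec:probe}
The reason for uniqueness is that $h(t,\tau)$ is analytic in $t$, so measurements made at different times can be continued to a common time. To reach the optimal rate, we must obtain about $R^2$ numbers at a cost of only $e^{CR}$. We do so with a fan of chirps. They are observed at times where their frequencies are far apart, and the data are continued back to times where their frequencies are close together.

For $i\ge1$, let $K_i$ be the smallest power of two that does not divide $i$, and set
\[
R_i=8^i,\qquad N_i=R_i/K_i,\qquad b_i=R_i/K_i^2 .
\]
Fix $\chi\in C_c^\infty((1,5))$ with $\chi=1$ on $[3/2,9/2]$. Define
\begin{equation}
x_\star(t)=\sum_{i\ge1}e^{-R_i}\chi\Big(\frac{t+b_i}{R_i}\Big)\sum_{|k|\le N_i}e\Big(\frac{k(t+b_i)^2}{2N_i}\Big).
\label{eq:probe}
\end{equation}
Since $K_i\ge2$, the $i$th term is supported in $(3R_i/4,5R_i)$, and these intervals are disjoint. Its $l$th derivative is $O(R_i^{l+1}e^{-R_i})$, so $x_\star\in\Sw$. For each power of two $K\ge2$, the numbers $R_i$ with $K_i=K$ form a geometric progression of ratio $8^K$.

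The next lemma, proved in the appendix, separates the chirps and performs the continuation at the same time.

\begin{lemma}
\label{le:kernel}
There is an absolute constant $A\ge1$ with the following property. For each $n\ge1$ there is a polynomial $\psi(u_0,u)$, bounded by $A^n$ on $[0,1]\times[2,4]$, such that
\begin{align}
\Big|\int_2^4\psi(u_0,u)G(u)\,du-G(u_0)\Big|&\le M\Big(\frac{AB}{n}\Big)^n,\label{eq:k1}\\
\Big|\int_2^4\psi(u_0,u)\,e(\lambda u^2/2)\,G(u)\,du\Big|&\le M\Big(\frac{An}{|\lambda|}\Big)^n\label{eq:k2}
\end{align}
whenever $u_0\in[0,1]$, $\lambda$ is real with $|\lambda|\ge B>0$, and $G(u)=\int_{[-B,B]}e(\xi u)\,d\mu(\xi)$ for a complex measure $\mu$ of total variation at most $M$.
\end{lemma}

Let $H\in\Hc_{[-\rho,\rho]^2}$ with $\rho\ge1$. Let $K$ be the smallest power of two with $K\ge24A^2\rho$. Consider any index $i$ with $K_i=K$ and $b_i\ge8\rho$, and drop the subscript $i$. In this section and the next, constants depend only on $\rho$ and $r$.

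If $t+b\in[2R,4R]$ and $|\tau|\le\rho$, then only the $i$th term of \eqref{eq:probe} contributes to $x_\star(t-\tau)$, and its cutoff equals one. For such $t$, expanding the square gives
\begin{equation}
e^R(Hx_\star)(t)=\sum_{|k|\le N}e\Big(\frac{k(t+b)^2}{2N}\Big)F_k(t).
\label{eq:resp}
\end{equation}
Here, for all $t\in\R$ and $k\in\Z$,
\begin{align}
F_k(t)&=\int h(t,\tau)\,e(-k\theta_t(\tau))\,d\tau,\label{eq:F}\\
\theta_t(\tau)&=\big((t+b)\tau-\tau^2/2\big)/N.\nonumber
\end{align}
Inserting the definition of $h$ shows that $F_k$ is a superposition of exponentials with frequencies $\nu-k\tau/N$. These lie in $[-2\rho,2\rho]$ when $|k|\le N$. Hence $G_k(u)=F_k(Ru-b)$ meets the hypothesis of Lemma~\ref{le:kernel} with
\[
B=2\rho R,\qquad M=\|s_H\|_{L^1}\le2\rho\|H\| .
\]
With $\lambda=R^2/N=KR$, equation \eqref{eq:resp} becomes
\begin{equation}
e^R(Hx_\star)(Ru-b)=\sum_{|k|\le N}e(k\lambda u^2/2)G_k(u)
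\label{eq:resp2}
\end{equation}
for $u\in[2,4]$. Take $n=\lceil2eA\rho R\rceil$. Then $R\le n\le3eA\rho R$, and the choice of $K$ gives
\begin{equation}
\lambda\ge B,\qquad AB/n\le e^{-1},\qquad An/\lambda\le e^{-1}.
\label{eq:par}
\end{equation}

\section{Recovering the Spreading Function}
Suppose that we observe $y$ with $\|y-Hx_\star\|\le\varepsilon$. The following linear algorithm needs the bound $\rho$, but no other information on the support.

\subsubsection{Separation and continuation}
For $|t|\le b/2$, the point $u_0=(t+b)/R$ lies in $[0,1]$. For such $t$ and $|k|\le N$, compute
\[
\tilde F_k(t)=e^R\int_2^4\psi(u_0,u)\,e(-k\lambda u^2/2)\,y(Ru-b)\,du .
\]
Insert \eqref{eq:resp2}. Apply \eqref{eq:k1} to the $k$th term and \eqref{eq:k2} to the other $2N$ terms. By \eqref{eq:par}, each contributes an error of at most $Me^{-n}$. The noise contributes at most $e^RA^n\sqrt{2/R}\,\varepsilon$. Therefore
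\begin{equation}
|\tilde F_k(t)-F_k(t)|\le e^{CR}\varepsilon+CRe^{-R}\|H\| .
\label{eq:Ferr}
\end{equation}

\subsubsection{Fourier synthesis}
Let $|t|\le b/2$ and $|\tau|\le2\rho$. From $N=Kb$ and $b\ge8\rho$ we get
\[
\frac1{4K}\le\theta_t'(\tau)\le\frac2K,\quad|\theta_t''(\tau)|\le1,\quad|\theta_t(\tau)|\le\frac{4\rho}K<\frac12 .
\]
So $\theta_t$ maps $[-2\rho,2\rho]$ diffeomorphically into $(-1/2,1/2)$. Each derivative of $\theta_t$ and of its inverse is bounded uniformly in $t$ and $i$. Define a function $g_t$ on $\R/\Z$ by
\[
g_t(\theta_t(\tau))\,\theta_t'(\tau)=h(t,\tau),\qquad|\tau|\le2\rho,
\]
and by zero elsewhere. By \eqref{eq:F}, the numbers $F_k(t)$ are exactly its Fourier coefficients. Moreover,
\begin{equation}
\sum_{k\in\Z}(1+k^2)^r|F_k(t)|^2\le C\!\int(1+f^2)^r|\sigma_H(t,f)|^2df .
\label{eq:sob}
\end{equation}
To see this, include in the map $h(t,\cdot)\mapsto g_t$ a fixed cutoff that equals one on $[-\rho,\rho]$ and is supported in $(-2\rho,2\rho)$. By the chain rule this map is uniformly bounded between Sobolev spaces of each integer order, and by interpolation it is so for order $r$.

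Our estimate $\tilde H$ is the operator with impulse response
\[
\tilde h(t,\tau)=\theta_t'(\tau)\sum_{|k|\le N}\tilde F_k(t)\,e(k\theta_t(\tau))
\]
for $|t|\le b/2$ and $|\tau|\le\rho$, and $\tilde h=0$ elsewhere. For $|t|\le b/2$, a change of variables and Parseval's identity bound $\|\tilde h(t,\cdot)-h(t,\cdot)\|^2$ by
\[
\sum_{|k|\le N}|\tilde F_k(t)-F_k(t)|^2+\sum_{|k|>N}|F_k(t)|^2 .
\]
By \eqref{eq:sob}, the second sum has integral at most $CN^{-2r}\|H\|_r^2$ over these $t$. The times $|t|>b/2$ contribute at most $(b/2)^{-2r}\|H\|_r^2$ to $\|\tilde h-h\|^2$. Now use \eqref{eq:Ferr}, the fact that $N$ and $b$ are fixed multiples of $R$, and $\|H\|\le\|H\|_r$. We obtain
\begin{equation}
\|\tilde H-H\|\le C\big(e^{CR}\varepsilon+R^{-r}\|H\|_r\big).
\label{eq:alg}
\end{equation}
With $R$ a small multiple of $\log(1/\varepsilon)$, the algorithm thus attains the optimal order from an observation interval of length $O(\log1/\varepsilon)$.

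\begin{IEEEproof}[Proof of Theorem \ref{th:univ} and of \eqref{eq:up}]
Apply \eqref{eq:alg} with $y=0$ and $\varepsilon=\|Hx_\star\|$. Then $\tilde H=0$, which proves \eqref{eq:interp} for the admissible values $R=R_i$. These form a geometric progression depending only on $\rho$, so \eqref{eq:interp} follows for all $R\ge1$ after enlarging $C$.

To get \eqref{eq:up}, take $H=H_1-H_2$ and $R=(2C)^{-1}\log(1/\varepsilon)$ in \eqref{eq:interp}. The first term is then $O(\sqrt\varepsilon)$.

Finally, let $s_H$ be a compactly supported distribution with $Hx_\star=0$. If $s_J\in C_c^\infty(\R^2)$, then $JH$ has the spreading function
\[
\iint s_H(\tau',\nu')\,s_J(\tau-\tau',\nu-\nu')\,e(-\nu'(\tau-\tau'))\,d\tau'd\nu',
\]
which is smooth and compactly supported. Since $JHx_\star=0$, letting $R\to\infty$ in \eqref{eq:interp} gives $JH=0$. Letting $s_J$ run through an approximate identity gives $H=0$. The class in question is linear, so $x_\star$ identifies it.
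\end{IEEEproof}

\section{Identification for Unbounded Supports}
We will use repeatedly that $p_n(\tau)\le p_{n+D}(t)$ whenever $|t-\tau|\le D$, and likewise for $q$.

\begin{IEEEproof}[Sufficiency in Theorem \ref{th:up}]
Let $\mathcal K_n$ be the set of $H$ with $s_H=p_n(\tau)q_n(\nu)g(\tau,\nu)$ and $\|g\|\le1$. These sets are weakly compact in $\Hc$ and increase with $n$.

Let $H\in\mathcal K_n$. Its integral kernel has the form $p_n(t-t')\kappa(t,t')$ with $\kappa\in L^2(\R^2)$. If $\phi\in L^2$ is supported in $[-D,D]$, the Cauchy--Schwarz inequality gives
\[
|(H\phi)(t)|\le p_{n+D}(t)\,\|\kappa(t,\cdot)\|\,\|\phi\| .
\]
Thus $H\phi\in p_{n+D}L^2$. In the Fourier domain the kernel of $H$ has the form $q_n(f-f')\kappa'(f,f')$ with $\kappa'\in L^2(\R^2)$. Hence $\widehat{H\psi}\in q_{n+D}L^2$ if $\hat\psi\in L^2$ is supported in $[-D,D]$. If $H(\phi+\psi)=0$, then $v=H\psi=-H\phi$ has both properties. Since $(p,q)$ is a uniqueness pair,
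\begin{equation}
H(\phi+\psi)=0\ \Longrightarrow\ H\psi=0 .
\label{eq:decouple}
\end{equation}

Choose a sequence $(\psi_k)$ that is dense in $L^2$, with $\hat\psi_k\in C_c^\infty$. Let $E_{n,k,l}$ be the set of $x\in\Sw$ for which some $H\in\mathcal K_n$ satisfies
\[
Hx=0\quad\text{and}\quad|\langle H\psi_k,\psi_l\rangle|\ge1/n .
\]
This set is closed. Indeed, if $x_m\to x$, a subsequence of the corresponding $H_m$ converges weakly to some $H\in\mathcal K_n$, and then $H_mx_m\to Hx$ weakly along it. By \eqref{eq:decouple}, the set misses $\psi_k+C_c^\infty$, which is dense in $\Sw$. So it is nowhere dense.

By Baire's theorem, the complement of the union of all $E_{n,k,l}$ is a dense $G_\delta$. Let $x$ lie in this complement, and suppose that $Hx=0$ for a nonzero $H\in\Hc(p,q)$. After scaling, $H\in\mathcal K_n$ for all large $n$. Also $\langle H\psi_k,\psi_l\rangle\ne0$ for some $k,l$. Then $x\in E_{n,k,l}$ for large $n$, a contradiction.
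\end{IEEEproof}

\begin{IEEEproof}[Necessity in Theorem \ref{th:up}]
Let $v\ne0$ satisfy $v\in p_nL^2$ and $\hat v\in q_nL^2$. Choose nonzero functions $\phi,\psi$ with $\phi,\hat\psi\in C_c^\infty([-1,1])$, and put
\[
v_1=\phi*(\psi v),\qquad v_2=v_1(\cdot-1).
\]
Since $\psi$ and $\hat\phi$ are entire, $v_1$ is nonzero. So $v_1$ and $v_2$ are linearly independent Schwartz functions. They lie in $p_{n+2}L^2$ and satisfy $|v_i|\le Cp_{n+2}$. From $\hat v_1=\hat\phi\cdot(\hat\psi*\hat v)$ we get, for all $l$ and $m$,
\begin{equation}
|\hat v_i^{(l)}(f)|\le C_{l,m}\,q_{n+1}(f)(1+|f|)^{-m}.
\label{eq:vhat}
\end{equation}

Let $x$ be any tempered distribution, and set $u_i=\psi\cdot(v_i*x)\in\Sw$. The number $\hat u_i(\nu)$ is the value of $\hat x$ on the test function $\hat v_i(\cdot)\hat\psi(\nu-\cdot)$. Hence \eqref{eq:vhat} gives $|\hat u_i(\nu)|\le Cq_{n+2}(\nu)(1+|\nu|)^{-1}$. Define
\begin{equation}
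Hg=u_2\cdot(v_1*g)-u_1\cdot(v_2*g).
\label{eq:cross}
\end{equation}
Then $Hx=0$. The spreading function of $H$ is the Schwartz function $v_1(\tau)\hat u_2(\nu)-v_2(\tau)\hat u_1(\nu)$, so $H\in\Hc(p,q)$. If $u_1\ne0$, then $H\ne0$.

If $u_1=0$, use the nonzero operator $g\mapsto\psi\cdot(v_1*g)$ instead. It annihilates $x$. It lies in $\Hc(p,q)$ because $q\not\equiv0$, so that $q_m$ is bounded below on $[-1,1]$ for large $m$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{co}]
(a) If $ab\le1$, the function $v(t)=e^{-\pi at^2}$ shows that $(p,q)$ is not a uniqueness pair. Conversely, if it is not one, the function $v_1\ne0$ above satisfies $|v_1(t)|\le Ce^{-\pi a't^2}$ and $|\hat v_1(f)|\le Ce^{-\pi b'f^2}$ for all $a'<a$ and $b'<b$. Hardy's theorem \cite{hardy} says that this requires $a'b'\le1$. Hence $ab\le1$.

(b) A nonzero $L^2$ function with spectrum in a half-line cannot vanish on a half-line, by the theorem of F.~and M.~Riesz. So $p=q=1_{[0,\infty)}$ is a uniqueness pair, and the signals in a dense $G_\delta$ identify all the spaces $\Hc_{[-n,\infty)^2}$.

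For each matrix in $SL_2(\R)$ there is a metaplectic operator $U$, unitary on $L^2$ and an automorphism of $\Sw$, such that $H\mapsto UHU^{-1}$ transforms $|s_H|$ by that matrix \cite[Ch.~9]{groch}. If $S$ contains no line, neither does its closure, and the linear forms bounded below on $S$ form a cone with nonempty interior. Some matrix in $SL_2(\mathbb Q)$ therefore maps $S$ into a quadrant $[-n,\infty)^2$. Intersecting the countably many corresponding dense $G_\delta$ sets gives a signal that works for every such $S$.

If $S$ contains a line, it contains an open strip, which we may transform into $I\times\R$ for an interval $I$. The construction \eqref{eq:cross}, with any linearly independent $v_1,v_2\in C_c^\infty(I)$, shows that no signal identifies $\Hc_{I\times\R}$.
\end{IEEEproof}

\appendix
\begin{IEEEproof}[Proof of Lemma \ref{le:kernel}]
Put $w(u)=((u-2)(4-u))^n$. Every polynomial $Q$ of degree less than $n$ satisfies
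\[
\max_{|z|\le4}|Q(z)|\le A_0^n\Big(\int_2^4|Q|^2w\,du\Big)^{1/2}
\]
with an absolute constant $A_0\ge1$. This holds because $w\ge(3/4)^n$ on $[5/2,7/2]$, and the $l$th orthonormal Legendre polynomial of that interval is bounded by $C^{l+1}$ on the disc.

Let $Q_0,\dots,Q_{n-1}$ be the real orthonormal polynomials for the weight $w$ on $[2,4]$, and set
\[
\psi(u_0,u)=w(u)\sum_{l<n}Q_l(u_0)Q_l(u).
\]
With $A_1=2A_0^2$, we have $|\psi(u_0,u)|\le A_1^n|w(u)|$ for complex $|u|\le4$. Also $\int_2^4\psi(u_0,u)Q(u)\,du=Q(u_0)$ whenever $\deg Q<n$.

Take for $Q$ the Taylor polynomial of $G$ at $u_0$ of degree $n-1$. Since $|G^{(n)}|\le M(2\pi B)^n$ on $\R$, we have $|G-Q|\le M(8\pi eB/n)^n$ on $[2,4]$. This proves \eqref{eq:k1} with $A=16\pi eA_1$.

For \eqref{eq:k2}, move the path of integration to the two segments that join $2$ and $4$ to $3+j\operatorname{sgn}\lambda$. On this path, with $\eta=|\operatorname{Im}u|$, we have $|w(u)|\le(3\eta)^n$ and
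\[
|e(\lambda u^2/2)|\le e^{-4\pi|\lambda|\eta},\qquad|G(u)|\le Me^{2\pi B\eta}.
\]
Since $B\le|\lambda|$, the integrand is at most
\[
M(3A_1\eta)^ne^{-2\pi|\lambda|\eta}\le M(A_1n/|\lambda|)^n .
\]
The path has length less than $3$, and \eqref{eq:k2} follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:limits}(a)]
We may assume $x\ne0$. Choose $\phi\in\Sw$ with $\langle x,\phi\rangle=1$. For $y\in\Sw$, the operator $g\mapsto\langle g,\phi\rangle y$ maps $x$ to $y$. It has the Schwartz spreading function
\[
s_y(\tau,\nu)=\int y(t)\overline{\phi(t-\tau)}\,e(-\nu t)\,dt .
\]
For $k\in\Z^2$, let $a_k$ be the maximum of $|s_y|$ on $k+[-1,1]^2$, and put $\mathcal N(y)=\sum_ka_k$. This is a continuous norm on $\Sw$. It dominates $\|\phi\|\|y\|$ and is invariant under $M_l$ for $l\in\Z$.

\emph{Claim.} If $\mathcal N(y)\le1$ and $\eta>0$, there is an operator $G$ with $s_G\in C_c^\infty$, $|s_G|\le8$, support area at most $4\mathcal N(y)$, and $\mathcal N(y-Gx)<\eta$.

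To prove the claim, use a smooth, nonnegative, translation invariant partition of unity to write $s_y=\sum_ks_k$. Here $s_k$ is supported in $k+(-1,1)^2$ and $|s_k|\le a_k$. Let $H_k$ be the corresponding operators. Then $\sum_kH_kx$ converges to $y$ in $\Sw$. Keep finitely many nonzero terms, with an error below $\eta/2$ in $\mathcal N$.

For each retained $k$, choose a smooth $1$-periodic function $m_k$ of mean one with $0\le m_k\le2/a_k$, whose support has measure at most $a_k$ per period. Replace $s_k$ by $s_k(\tau,\nu)m_k(l\tau)$, where $l\in\mathbb N$. The new function is bounded by $2$ and has support area at most $4a_k$. The response changes by
\[
\sum_{i\ne0}\hat m_k(i)\,M_{il}H_kM_{-il}x ,
\]
where the Fourier coefficients $\hat m_k(i)$ are absolutely summable. As $|l'|\to\infty$, $M_{l'}x$ tends weakly to zero in $L^2$. Since $H_k$ has a Schwartz kernel, $H_kM_{l'}x$ then tends to zero in $\Sw$. So the change tends to zero in $\mathcal N$ as $l\to\infty$. At most four of the squares overlap at any point, and the claim follows.

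Now take $H_0$ with $s_{H_0}\in C_c^\infty$ such that $\{s_{H_0}\ne0\}$ has measure $a$, where $0<a\le\min(1,\Delta/2)$. Put $\eta_n=2^{-n}a/8$, and scale $H_0$ so that $y_1=-H_0x$ has $\mathcal N(y_1)\le\eta_1$. The claim gives, successively, operators $G_n$ such that $y_{n+1}=y_n-G_nx$ has $\mathcal N(y_{n+1})\le\eta_{n+1}$.

Since $\|G_n\|\le16\sqrt{\eta_n}$, the series $H=H_0+\sum_nG_n$ converges in $\Hc$, and $Hx=0$ by telescoping. The supports of the $s_{G_n}$ have total measure at most $a/2$. Hence $H\ne0$, and $\{s_H\ne0\}$ has measure at most $3a/2\le\Delta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:limits}(b)]
Composing on the left with time-frequency shifts shows that the upper bound in \eqref{eq:stable} holds on every translate of $S$. A partition of unity then gives
\begin{equation}
\|Hx\|\le C\sum_{k\in\Z^2}\|s_H\|_{L^2(k+[0,1]^2)} .
\label{eq:amalgam}
\end{equation}
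By continuity, $Hx$ is defined whenever the right side is finite.

Fix $J\ne0$ with $s_J\in C_c^\infty(S)$, and put $y_z=J\pi(z)^{-1}x$ for $z\in\R^2$. Conjugation by $\pi(z)$ multiplies a spreading function by a character, so $\|y_z\|\ge\alpha\|J\|$. The operators $t^l\partial_t^mJ$ also have spreading functions in $C_c^\infty(S)$. The upper bound in \eqref{eq:stable} therefore shows that $\{y_z\}$ is bounded in $\Sw$, and hence precompact in $L^2$. So there are finitely many $h_i\in\Sw$ with $\max_i|\langle y_z,h_i\rangle|\ge1$ for all $z$. With $\phi_i=J^*h_i\in\Sw$, each $z$ has an index $i(z)$ such that $|\langle x,\pi(z)\phi_{i(z)}\rangle|\ge1$.

Let $\{\pi(z)g\}$, $z\in\Z\times\frac12\Z$, be a Parseval Gabor frame with $g\in C_c^\infty$ \cite[Ch.~6]{groch}. For $y\in L^2$, define
\[
H_y=\sum_z\frac{\langle y,\pi(z)g\rangle}{\langle x,\pi(z)\phi_{i(z)}\rangle}\,\langle\,\cdot\,,\pi(z)\phi_{i(z)}\rangle\,\pi(z)g .
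\]
Its spreading function is a finite sum $\sum_is_im_i$. Here $s_i$ is the Schwartz spreading function of $\langle\cdot,\phi_i\rangle g$, and $m_i$ is a Fourier series on a fixed period rectangle with $L^2$ norm at most $C\|y\|$. The series for $H_y$ thus converges in the norm on the right of \eqref{eq:amalgam}, and $H_yx=y$.

Let $H_y'$ be obtained by restricting the spreading function of $H_y$ to a square $Q$. By \eqref{eq:amalgam} and the decay of the $s_i$, for $Q$ large enough we have $\|H_y'x-y\|\le\|y\|/2$ for all $y$. So the linear map $y\mapsto H_y'x$ is onto $L^2$. Take $H_0\ne0$ with a smooth spreading function compactly supported outside $Q$, and choose $y$ with $H_y'x=H_0x$. Then $H=H_0-H_y'$ is as required.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{kailath} T. Kailath, ``Measurements on time-variant communication channels,'' \emph{IRE Trans. Inf. Theory}, vol.~8, 1962.
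\bibitem{bello} P. A. Bello, ``Measurement of random time-variant linear channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~15, 1969.
\bibitem{kp} W. Kozek and G. E. Pfander, ``Identification of operators with bandlimited symbols,'' \emph{SIAM J. Math. Anal.}, vol.~37, 2005.
\bibitem{pw06} G. E. Pfander and D. F. Walnut, ``Measurement of time-variant linear channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{hb11} R. Heckel and H. B\"olcskei, ``Compressive identification of linear operators,'' in \emph{Proc. IEEE ISIT}, 2011, arXiv:1105.5215.
\bibitem{hb13} R. Heckel and H. B\"olcskei, ``Identification of sparse linear operators,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{pw16} G. E. Pfander and D. F. Walnut, ``Sampling and reconstruction of operators,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{vab} V. Vla\v{c}i\'c, C. Aubel, and H. B\"olcskei, ``Beurling-type density criteria for system identification,'' arXiv:2101.09341.
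\bibitem{opz} O. Oktay, G. E. Pfander, and P. Zheltov, ``Reconstruction of the scattering function of overspread radar targets,'' \emph{IET Signal Process.}, vol.~8, 2014.
\bibitem{bernfeld} M. Bernfeld, ``Chirp Doppler radar,'' \emph{Proc. IEEE}, vol.~72, 1984.
\bibitem{feig} E. Feig and F. A. Gr\"unbaum, ``Tomographic methods in range-Doppler radar,'' \emph{Inverse Problems}, vol.~2, 1986.
\bibitem{john} F. John, ``Continuous dependence on data for solutions of partial differential equations with a prescribed bound,'' \emph{Comm. Pure Appl. Math.}, vol.~13, 1960.
\bibitem{mandache} N. Mandache, ``Exponential instability in an inverse problem for the Schr\"odinger equation,'' \emph{Inverse Problems}, vol.~17, 2001.
\bibitem{xu} G. Xu, H. Liu, L. Tong, and T. Kailath, ``A least-squares approach to blind channel identification,'' \emph{IEEE Trans. Signal Process.}, vol.~43, 1995.
\bibitem{lpw} J. Lawrence, G. E. Pfander, and D. Walnut, ``Linear independence of Gabor systems in finite dimensional vector spaces,'' \emph{J. Fourier Anal. Appl.}, vol.~11, 2005.
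\bibitem{mal} R.-D. Malikiosis, ``A note on Gabor frames in finite dimensions,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~38, 2015.
\bibitem{hardy} G. H. Hardy, ``A theorem concerning Fourier transforms,'' \emph{J. London Math. Soc.}, vol.~8, 1933.
\bibitem{groch} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}. Birkh\"auser, 2001.
\end{thebibliography}
\end{document}
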